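# Stable dark solitons in nonlinear Su-Schrieffer-Heeger lattices at every coupling ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark solitons of the Su-Schrieffer-Heeger (SSH) lattice with Kerr nonlinearity were recently found numerically to be stable only deep in the topologically trivial phase. We prove that stable dark solitons exist at every ratio of the couplings, in the bulk and at the edge. A nodeless dark edge soliton exists in both phases at every frequency above the bottom of the linear spectrum, and it is nonlinearly stable. Bulk and edge solitons with one empty cell and no phase jump are spectrally stable above an explicit frequency. The fundamental cell-centered bulk soliton is spectrally stable on an explicit part of the middle gap once the intracell coupling is 5.5 times the intercell coupling. For ratios up to 5, it is unstable except possibly at isolated frequencies.

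## I. Introduction

The SSH chain [2] is the standard one-dimensional setting for studying how nonlinearity interacts with band topology [3]. Most of this work concerns bright states on a zero background.

Dark solitons, which are dips in a background of constant intensity, were recently computed by Li, Imran, Wang, Jia, and Liu [1]. Let $K$ be the intracell and $C$ the intercell coupling. They found bulk and edge families in both topological phases, all unstable at $K/C=1/3$ and $K/C=3$. Stable solitons appeared only at large $K/C$ and were exhibited at $K/C=399$. They concluded that stability was confined to lattices deep in the trivial phase.

In this paper we show that there is no such restriction. We prove three results, in which $\omega$ is the soliton frequency and $\omega_0$ is the center of the middle gap.

1. The cell-centered bulk soliton has a stability window in the middle gap for $K/C>5.5$, and no stability window for $K/C\le5$.
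2. Two families that Ref. [1] reports as always unstable in the nontrivial lattice are spectrally stable for all $K,C$ when $\omega\ge\omega_0+8(K+C)$.
3. A nonlinearly stable dark edge soliton exists for all $K,C$ and all $\omega>\omega_0-K-C$. This frequency range is optimal.

Section II introduces the model. Sections III, IV and V prove the three results in turn. Section VI compares them with earlier work, and Section VII concludes.

## II. Model of nonlinear SSH lattices

The model of Ref. [1] is

$$i\dot\psi_n=\omega_0\psi_n+(B\psi)_n+|\psi_n|^2\psi_n,\qquad (B\psi)_n=J_{n-1}\psi_{n-1}+J_n\psi_{n+1},$$

where $J_n$ alternates between $K>0$ and $C>0$. In the bulk $n\in\mathbb Z$. At an edge $n\ge1$, $\psi_0=0$ and $J_1=K$. The lattice is nontrivial when $K<C$, and the middle gap is $|\omega-\omega_0|<|K-C|$. Put $S=K+C$ and $m=\min(K,C)$.

An in-phase background of intensity $\rho_b$ is always unstable. Its squared excitation frequencies are $y(y+2\rho_b)$ with $y\in\operatorname{spec}(B-S)$, and these are negative for small $y<0$. We therefore use the staggered background. Setting $\psi_n=(-1)^ne^{-i\omega t}u_n$ gives

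$$i\dot u=Du+(|u|^2-\mu)u,\qquad D=S-B,\qquad \mu=\omega-\omega_0+S. \tag{1}$$

On $\mathbb Z$, the bands of $D$ are $[0,2m]$ and $[2S-2m,2S]$. By the maximum principle, a bounded stationary solution has $|\phi_n|^2\le\max(\mu,0)$. Dark solitons thus require $\mu>0$.

Linearizing about a real solution $\phi$, with time dependence $e^{-i\delta t}$, gives

$$L_+a=\delta b,\qquad L_-b=\delta a,\qquad L_-=D+\phi^2-\mu,\qquad L_+=L_-+2\phi^2. \tag{2}$$

The soliton is *spectrally stable* if $A=L_-L_+$ has its $\ell^2$ spectrum in $[0,\infty)$. When $\phi_n^2\to\mu$, the essential spectrum of $A$ consists of the values $z(z+2\mu)$ with $z$ in the bands of $D$. Any spectrum outside $[0,\infty)$ then consists of eigenvalues.

If $\phi$ has no zeros, summation by parts gives, for finitely supported $f$,

$$\langle f,L_-f\rangle=\sum_nJ_n\phi_n\phi_{n+1}\left|\frac{f_{n+1}}{\phi_{n+1}}-\frac{f_n}{\phi_n}\right|^2. \tag{3}$$

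One half-line problem describes both bulk and edge solitons. For $\beta\ge0$, let $D_\beta$ act as $D$ for $n\ge2$, with $(D_\beta f)_1=\beta f_1+J_1(f_1-f_2)$. The associated energy is

$$\mathcal E(u)=\beta|u_1|^2+\sum_{n\ge1}J_n|u_{n+1}-u_n|^2+\tfrac12\sum_{n\ge1}(|u_n|^2-\mu)^2 .$$

**Lemma 1.** *For $\beta,\mu>0$, the equation $D_\beta\phi=(\mu-\phi^2)\phi$ has exactly one bounded positive solution. It increases strictly and converges exponentially to $\sqrt\mu$. It is analytic in $\mu$ as an element of $\ell^\infty$. Every $u$ of finite energy satisfies $\mathcal E(u)=\mathcal E(\phi)+\mathcal R(u)$, where*

$$\mathcal R(u)=\sum_{n\ge1}J_n\phi_n\phi_{n+1}\left|\frac{u_{n+1}}{\phi_{n+1}}-\frac{u_n}{\phi_n}\right|^2+\tfrac12\sum_{n\ge1}(|u_n|^2-\phi_n^2)^2. \tag{4}$$

*Proof.* The constant $\sqrt\mu$ is a supersolution. A small multiple of the positive Dirichlet ground state of a long interval, extended by zero, is a subsolution. Monotone iteration gives a nonzero solution between them. It is positive, since one zero would force all entries to vanish.

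For any bounded positive solution, the maximum principle gives $w_n:=\mu-\phi_n^2>0$. The fluxes $F_0=\beta\phi_1$ and $F_n=J_n(\phi_{n+1}-\phi_n)$ obey

$$F_{n-1}-F_n=w_n\phi_n>0. \tag{5}$$

Since $\phi$ is bounded, $F_n\downarrow0$. Hence $\phi$ increases strictly and $w_n\to0$. For $\eta=\sqrt\mu-\phi$, Eq. (5) gives $\eta_{n-1}-\eta_n\ge2\phi_1^2\eta_n/S$, so the convergence is exponential.

Following Ref. [4], write $u=\phi v$ and use

$$|u_{n+1}-u_n|^2=\phi_n\phi_{n+1}|v_{n+1}-v_n|^2+(\phi_{n+1}-\phi_n)(\phi_{n+1}|v_{n+1}|^2-\phi_n|v_n|^2).$$

Multiply by $J_n$ and sum by parts. By Eq. (5), the last term together with $\beta|u_1|^2$ contributes $\sum w_n|u_n|^2$. There is no term at infinity, because $v$ is bounded and $F_n\to0$. The energy identity now follows from

$$w|u|^2+\tfrac12(|u|^2-\mu)^2=w\phi^2+\tfrac12w^2+\tfrac12(|u|^2-\phi^2)^2.$$

Every bounded positive solution is thus the only minimizer of $\mathcal E$ up to a phase, which proves uniqueness.

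Finally, $(D_\beta+3\phi^2-\mu)\phi=2\phi^3\ge2\phi_1^3$. The maximum principle makes this operator invertible on $\ell^\infty$, and the implicit function theorem gives analyticity. ∎

## III. Dark bulk solitons centered on a unit cell

### A. Existence of dark bulk solitons

Label the sites so that $J_0=K$ and $J_1=C$. Apply Lemma 1 with $\beta=2K$ and extend by $\phi_{1-n}=-\phi_n$. This gives a dark bulk soliton for every $\mu>0$. Put $\rho=\phi_1^2$. Equation (5) at $n=1,2$ gives

$$2K+C=\mu-\rho+C\,\frac{\phi_2}{\phi_1},\qquad 0<w_n<C\quad(n\ge2). \tag{6}$$

In particular, $2K>\mu-\rho$. As $C\to0$ with $\mu<2K$, the central cell empties. The frequency range and this anti-continuum limit are those of the branch carrying states (5) and (6) in Ref. [1].

**Theorem 1.**

*(a) If $K\ge5.5\,C$, this soliton is spectrally stable for*

$$\omega_0-K+8C\le\omega\le\omega_0+K-3C .$$

*(b) If $K\le5C$, it is spectrally unstable for all $\mu>0$ outside a set with no accumulation point in $(0,\infty)$. That set, possibly empty, lies in $\mu<3K$.*

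The interval in (a) is the whole middle gap apart from margins of $7C$ and $2C$. Part (b) covers the entire nontrivial phase.

### B. Stability criterion

Odd perturbations are governed by $D_{2K}$. For them $L_-\ge0$ by Eq. (3), and $L_+\ge2\rho$. Thus $A$ is similar to the nonnegative operator $L_+^{1/2}L_-L_+^{1/2}$, and they are stable.

For the rest of this section, $L_\pm$ act on even perturbations. That is, they act on $n\ge1$ with $D$ replaced by $D_0$. A *negative mode* is a nonzero real $\ell^2$ solution of Eq. (2) with $\delta>0$ and $\langle a,b\rangle\le0$.

**Lemma 2.** *If a negative mode exists, the soliton is spectrally stable. Conversely, if it is spectrally stable and $\ker L_+=0$, a negative mode exists.*

*Proof.* On the hyperplane $f_1=0$, the forms of $L_\pm$ agree with the odd ones and are positive on nonzero vectors. Hence neither form is nonpositive on a two-dimensional subspace.

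Let $(a,b,\delta)$ be a negative mode. Suppose $(a',b',\delta')$ solves Eq. (2) with $\delta'^2\notin[0,\infty)$. Self-adjointness of $L_\pm$ and $\delta^2\ne\delta'^2$ give $\langle a,L_+a'\rangle=\langle b,L_-b'\rangle=0$. The number

$$\langle a',L_+a'\rangle\langle b',L_-b'\rangle=\delta'^2|\langle a',b'\rangle|^2$$

is real, and therefore nonpositive. Also $\langle a,L_+a\rangle=\langle b,L_-b\rangle=\delta\langle a,b\rangle\le0$. So one form is nonpositive on $\operatorname{span}(a,a')$ or on $\operatorname{span}(b,b')$, a contradiction.

For the converse, slowly varying cutoffs of $\phi$ give $\langle f,L_-f\rangle\to-2K\rho<0$. If $L_+>0$, then $L_+^{1/2}L_-L_+^{1/2}$ has negative spectrum and the soliton is unstable. Hence $L_+$ is invertible with exactly one negative direction.

Pontryagin's theorem [5,6] states that a bounded operator, self-adjoint for such an indefinite product, has a nonpositive eigenvector. Applied to $A$ and $\langle\cdot,L_+\cdot\rangle$, it gives an eigenvector with $\langle a,L_+a\rangle\le0$. Its eigenvalue is nonnegative by stability. It is not zero: solutions of $L_-b=0$ are combinations of $\phi_n$ and $\phi_n\sum_{j<n}(J_j\phi_j\phi_{j+1})^{-1}$, and no nonzero combination lies in $\ell^2$. Taking a real or imaginary part gives a negative mode. ∎

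The lower continuous band of Eq. (2) ends at $\delta_e=2\sqrt{m(m+\mu)}$. Above it, the problem reduces to a $2\times2$ matrix.

**Lemma 3.** *Let $C=1<K$ and $\mu>3$, and put $\delta_u^2=(2K-1)(2K+2\mu-3)$. For $\delta_e<\delta<\delta_u$ there is an analytic real symmetric matrix*

$$P(\delta)=\begin{pmatrix}\mu-1-3\rho&\delta\\ \delta&\mu-1-\rho\end{pmatrix}+G(\delta)$$

*with the following properties.*

*(i) Real $\ell^2$ solutions of Eq. (2) correspond bijectively to vectors $x=(a_1,b_1)^T\in\ker P(\delta)$, and $x^TP'(\delta)x=2\langle a,b\rangle$.*

*(ii) $-ee^T\le G\le\mathbb 1$, where the unit vector $e(\delta)$ tends to $(1,\sqrt{\mu+1})^T/\sqrt{\mu+2}$ as $\delta\downarrow\delta_e$.*

*(iii) $G\le\mathbb 1/(2\mu-2)$ if $\delta^2\le K(K+2\mu-2)$.*

*Proof.* Let $h$ be $D$ on $n\ge2$, with a Dirichlet condition at site 1. The strong bonds pair all sites and have eigenvalues $\pm K$. The weak bonds have norm at most 1. Hence $\operatorname{spec}h\subset[0,2]\cup[2K,2K+2]$.

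For any potential $0\le w\le1$, set

$$T_w=\begin{pmatrix}h+2\mu-3w&-\delta\\-\delta&h-w\end{pmatrix}.$$

Its upper left block is positive, and the Schur complement $N$ of that block satisfies

$$h-1-\delta^2(h+2\mu-3)^{-1}\le N\le h-\delta^2(h+2\mu)^{-1}.$$

So $N$ is uniformly negative on the lower-band subspace of $h$, and uniformly positive on its orthogonal complement. Thus $N$ and $T_w$ are invertible.

Let $G_w$ be the $2\times2$ block of $T_w^{-1}$ at site 2, and take $G=G_w$ for the soliton's $w$, which is admissible by Eq. (6). Solving Eq. (2) for the sites $n\ge2$ gives $(a_2,b_2)^T=Gx$, and the equations at site 1 become $Px=0$. Differentiating $T_w^{-1}$ in $\delta$ gives $x^TG'x=2\sum_{n\ge2}a_nb_n$. This proves (i).

Differentiating along linear paths of potentials gives $G_0\le G\le G_1$, where the subscripts denote constant potentials $\tau=0,1$. Since $T_\tau$ is $h$ plus a constant matrix, $G_\tau$ has eigenvalues $f(z_\pm)$. Here $f(z)=[(h-z)^{-1}]_{22}$, and $z_\pm$ solve

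$$(z-\tau)(z+2\mu-3\tau)=\delta^2 .$$

In both cases $2<z_+<2K$ and $z_-<2-2\mu$. Therefore $0<f(z_-)<1/(2\mu-2)$.

Periodicity gives $f^{-1}=y-K^2/(y-f)$ with $y=S-z$, that is,

$$yf^2-(y^2-K^2+1)f+y=0 .$$

Thus $f(S)=0$, and $f=\pm1$ requires $|y|\ge K-1$. So $|f|<1$ in the gap. Since $f$ increases there, $f(z_+)\le0$ when $z_+\le S$. For $\tau=1$, this is the condition in (iii). For $\tau=0$, the eigenvector belonging to $z_+$ is $e\propto(z_+,\delta)^T$. This proves (ii) and (iii). ∎

### C. Stability window in the middle gap

*Proof of Theorem 1(a).* Scale so that $C=1$. The frequency interval becomes $9\le\mu\le2K-2$. Equation (6) and $\phi_2^2<\mu$ give $\rho(3+\rho)^2<\mu$. Hence $\rho<3\mu/40$, because otherwise the left side would be at least $\frac3{40}(3.675)^2\mu>\mu$.

As $\delta\downarrow\delta_e$, the lower bound on $P$ from Lemma 3(ii) tends to a matrix $\hat P$ with

$$\hat P_{11}>\frac{31\mu}{40}-\frac{12}{11},\qquad \hat P_{22}>\frac{37\mu}{40}-2,$$

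$$\hat P_{12}^2=(\mu+1)\Big(2-\frac1{\mu+2}\Big)^2<4\mu+\frac5{11}.$$

At $\mu=9$, the product of the first two bounds exceeds $37.2$, while the third bound is below $36.5$. For $\mu\ge9$ the product has slope greater than 4. So $P(\delta)>0$ just above $\delta_e$.

At $\delta=\mu$, Lemma 3(iii) applies because $K\ge\mu/2+1$. For $x=(1,-1)^T$ it gives

$$x^TP(\mu)x\le-2-4\rho+\frac1{\mu-1}<0 .$$

At the first $\delta$ where $P$ ceases to be positive definite, it has a null vector $x$ with $x^TP'x\le0$. By Lemma 3(i) this is a negative mode, and Lemma 2 gives stability. ∎

### D. Instability for moderate coupling ratios

We first exclude negative modes above the lower band.

**Lemma 4.** *A negative mode requires $3\rho<\mu<3K$. If $K\le5C$, it also requires $\delta\le\delta_e$.*

*Proof.* If $3\rho\ge\mu$, then $L_+>0$, contradicting $\langle a,L_+a\rangle\le0$. So $3\rho<\mu$, and $2K>\mu-\rho$ gives $\mu<3K$.

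*Step 1: a first bound on $\delta$.* Put $p=(a+b)/2$ and $q=(a-b)/2$. Then $\|p\|\le\|q\|$ and

$$(D_0+2\phi^2-\mu+\delta)q=-\phi^2p .$$

Pair this with $q$, and use $D_0\ge0$ and $|\phi^2pq|\le\frac\mu6p^2+\frac{3\phi^4}{2\mu}q^2$. This gives

$$\delta\le\sup_n\Big(\frac{7\mu}6-2\phi_n^2+\frac{3\phi_n^4}{2\mu}\Big)\le\frac{7\mu}6-\frac{3\rho}2. \tag{7}$$

The second inequality follows from convexity in $\phi_n^2\in[\rho,\mu]$ and $\rho<\mu/3$.

Suppose now that $\delta>\delta_e$. We will show that $K>5C$. Equation (7) gives $\mu>3.7m$. Since $\mu<3K$, we have $m=C<K$, and we scale so that $C=1$. Then

$$\delta_u^2>(\mu-\rho-1)(3\mu-\rho-3)>\Big(\frac{7\mu}6-\frac{3\rho}2\Big)^2 .$$

For the last inequality, the difference is concave in $\rho$, and for $\mu>3.7$ it is positive at $\rho=0$ and $\rho=\mu/3$. Thus $\delta<\delta_u$ and Lemma 3 applies.

*Step 2: a sharper bound.* The matrix $P(\delta)$ is singular. By Lemma 3(ii), its form at $(1,1)^T$ is at least $2\mu-4\rho+2\delta-4>0$. Hence $P\ge0$. Whenever $G\le\varepsilon\mathbb 1$, both factors in the following inequality are therefore positive, and

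$$(\mu-1+\varepsilon-3\rho)(\mu-1+\varepsilon-\rho)\ge\delta^2>4(\mu+1). \tag{8}$$

Taking $\varepsilon=1$ gives $\mu>4.8$ and

$$\delta^2\le(\mu-3\rho)(\mu-\rho)<K(K+2\mu-2),$$

since $2K>\mu-\rho$ and $K+2\mu-2>2(\mu-3\rho)$. Lemma 3(iii) now allows $\varepsilon=0.14$, for which Eq. (8) forces $\mu>6$. This in turn allows $\varepsilon=0.1$. Solving Eq. (8) for $\mu$ gives

$$\mu>2.9+2\rho+\sqrt{\rho^2+8\rho+11.6}. \tag{9}$$

*Step 3: the coupling ratio.* By Eq. (6),

$$2K+1>\mu-\rho+\sqrt{(\mu-1)/\rho}.$$

If $\rho\ge1.5$, Eq. (9) gives $\mu>6.3+3\rho$. Hence $2K+1>9.3+\sqrt3>11$.

If $\rho\le1.5$, squaring shows that the root in Eq. (9) exceeds $3.4+1.12\rho$. Hence $\mu>6.3+3.12\rho$ and

$$2K+1>6.3+2.12\rho+\sqrt{3.12+5.3/\rho}.$$

The right side is convex in $\rho$. At $\rho=0.6$ it exceeds $11.029$, and its slope lies in $(-0.01,0)$. It therefore exceeds 11 on $(0,1.5]$. In both cases $K>5$. ∎

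It remains to treat modes embedded in the band.

*Proof of Theorem 1(b).* By Lemma 2, it suffices to show that a negative mode, or a kernel of $L_+$, occurs only at isolated values of $\mu<3K$. Put $s=\delta^2$ and $b=-\delta c$. By Lemma 4, we need only consider

$$\Sigma=\{(\mu,s):\mu>0,\ 0\le s\le\delta_e^2\}.$$

*Step 1: the decaying solution.* Consider, for $n\ge2$,

$$(L_+a)_n=-sc_n,\qquad (L_-c)_n=-a_n. \tag{10}$$

Its transfer matrices over one cell converge exponentially. The limiting system is solved by $(a,c)=(-z,1)g$, where $Dg=zg$ and $z(z+2\mu)=s$.

One root $z$ lies in $[0,2m]$ and gives two multipliers of modulus one. The other root is negative. It gives multipliers $\zeta$ and $1/\zeta$, with $0<\zeta<1$ and positive Floquet solutions.

We use the discrete Levinson theorem [7]. If invertible transfer matrices converge exponentially to an invertible limit, there is a basis of solutions with the same leading asymptotics as the Jordan-basis solutions of the limiting system. The decaying solutions of Eq. (10) thus form a line, spanned by an exponentially decaying solution with $a_n,c_n>0$ for large $n$.

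Multiplying Eq. (10) by $\phi$ and summing from $n+1$ to infinity gives, for $n\ge1$,

$$J_n\phi_n\phi_{n+1}\Big(\frac{c_n}{\phi_n}-\frac{c_{n+1}}{\phi_{n+1}}\Big)=\sum_{j>n}\phi_ja_j,$$

$$J_n\phi_n\phi_{n+1}\Big(\frac{a_n}{\phi_n}-\frac{a_{n+1}}{\phi_{n+1}}\Big)=\sum_{j>n}\phi_j(2\phi_j^2a_j+sc_j).$$

Backward induction shows that $a_n,c_n>0$ for all $n\ge1$. Normalize by $a_1=1$.

The multiplier $\zeta$ is simple and strictly smallest in modulus. Far enough along the chain, the fastest-decaying solution is therefore the fixed point of a contraction in an exponentially weighted space. By Lemma 1 this contraction is analytic in $(\mu,s)$. Hence $(a,c)$ extends analytically to a neighborhood of $\Sigma$, and so do the residuals at site 1,

$$\alpha=(L_+a+sc)_1,\qquad \gamma=(L_-c+a)_1 .$$

*Step 2: the boundary $s=0$.* The operator $L_+$ has a kernel exactly when $\alpha(\mu,0)=0$. For $\mu\ge3K$, Eq. (6) gives $3\rho>\mu$, so $L_+>0$. The analytic function $\alpha(\cdot,0)$ therefore has isolated zeros, all below $3K$.

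Let $E=\{\alpha=\gamma=0\}\cap\Sigma$. Its points with $s>0$ are exactly the negative modes. We claim that it has no point with $s=0$.

Let $\chi$ solve $L_-\chi=0$ at all $n\ge1$, with $\chi_1=1$. Its Wronskian with $\phi$ is

$$J_n\phi_n\phi_{n+1}\Big(\frac{\chi_{n+1}}{\phi_{n+1}}-\frac{\chi_n}{\phi_n}\Big)=-2K\phi_1 .$$

So $\chi$ grows linearly and changes sign once. Let $k$ be the last site with $\chi_k\ge0$. If $L_+a=0$ and $L_-c=-a$ at all sites, pairing with $\chi$ gives $\sum\chi_n\phi_n^2a_n=\sum\chi_na_n=0$. But $a>0$ and $\phi$ increases strictly, so

$$\sum_n\chi_n(\phi_n^2-\phi_k^2)a_n<0 .$$

This contradiction proves the claim.

*Step 3: $E$ is discrete.* At a point of $E$, differentiate the two equations with their residuals in $s$. Pair the results with $a$ and $sc$ respectively, and add. This gives

$$a_1\partial_s\alpha+sc_1\partial_s\gamma=\langle a,c\rangle>0 .$$

Locally, the common zeros of $\alpha$ and $\gamma$ therefore lie on an analytic graph over $\mu$. They are either isolated or fill that graph.

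The non-isolated points of $E$ form a closed set with $\mu\le3K$. If this set is nonempty, choose a point in it with largest $\mu$. The graph through that point continues to larger $\mu$. It consists of negative modes, so it stays in $\Sigma$ by Lemma 4. This contradicts maximality.

Thus $E$ is discrete. Since $s$ is bounded on $E$, its projection has no accumulation point in $\mu>0$. ∎

## IV. Dark bulk and edge solitons at high frequency

### A. Existence and stability analysis

Put $\Omega=\omega-\omega_0$. A *pattern* is a sequence $\sigma_n\in\{0,\pm1\}$, on the line or the half-line, that is constant and nonzero near each infinite end. Its zeros are called holes. A node of $\phi$ is a bond with $\phi_n\phi_{n+1}<0$.

**Theorem 2.** *Let $K,C>0$ and $\Omega\ge8S$. For each pattern there is exactly one real stationary solution such that $\phi_n^2\le0.15S$ at the holes, while $\operatorname{sgn}\phi_n=\sigma_n$ and $\Omega-2S\le\phi_n^2\le\mu$ elsewhere. Its intensity tends to $\mu$ exponentially.*

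*The spectrum of $A$ is real. If no $\phi_n$ vanishes, the number of negative eigenvalues of $A$ equals the number of nodes minus the number of holes.*

*Proof.* Scale so that $S=1$. The stationary equation is $g(\phi_n)=(B\phi)_n$ with $g(x)=x^3-\Omega x$. For $\Omega\ge8$,

$$\sqrt{0.15}\,(\Omega-0.15)\ge\sqrt\mu,\qquad 2\sqrt{\Omega-2}\ge\sqrt\mu,\qquad g(\sqrt\mu)=\sqrt\mu .$$

So the image under $g$ of each of the three stated intervals contains $[-\sqrt\mu,\sqrt\mu]$, and $|g'|>7$ on each interval.

Using the inverse branch selected by $\sigma_n$ turns the equation into a contraction of the ball $\|\phi\|_\infty\le\sqrt\mu$, with constant $1/7$. This gives existence and uniqueness. Comparison with the constant solutions $\pm\sqrt\mu$ on the tails gives exponential convergence.

Write $n(L)$ for the number of negative eigenvalues of $L$. The path $L_++\tau(B+1)$, $0\le\tau\le1$, is increasing. It differs from the diagonal operator $3\phi^2-\Omega$ by at most 1 in norm, so it is invertible throughout. Hence $n(L_+)$ is the number of holes, and

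$$L_+^{-1}\ge d_+^{-1},\qquad L_-\le d_-,\qquad d_+=3\phi^2-\Omega+1,\quad d_-=\phi^2-\Omega+1 .$$

Take $s=4\Omega+10$. Away from the holes, $d_+>0$ and $d_+d_-\le4\Omega+8<s$. At the holes, $d_+<0$ and $d_+d_-\ge(\Omega-1.45)(\Omega-1.15)>s$. Therefore

$$M:=sL_+^{-1}-L_-\ge\frac{s-d_+d_-}{d_+}$$

is uniformly positive.

Now $A=s-ML_+$ is similar to $s-Q$, where $Q=M^{1/2}L_+M^{1/2}$ is self-adjoint. So its spectrum is real. Moreover, $M^{-1/2}L_-M^{-1/2}=sQ^{-1}-1$, which is negative exactly where $Q<0$ or $Q>s$. Thus

$$n(L_-)=n(L_+)+n(A).$$

Finally, Eq. (3) shows that $n(L_-)$ is the number of nodes. On the half-line, the differences of $f/\phi$ are independent variables. On the line their sum must vanish, but this can be arranged at arbitrarily small cost by spreading the correction over many distant bonds. ∎

### B. Solitons with one empty cell

The contraction also works as $C$ decreases to zero at fixed $K$ and $\omega$. These solutions therefore continue the corresponding anti-continuum configurations. Ref. [1] considers three with one empty cell on the staggered background.

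**Corollary.** *For all $K,C>0$ and $\omega\ge\omega_0+8(K+C)$, the bulk pattern $(\dots,1,0,0,1,\dots)$ and the edge pattern $(0,0,1,1,\dots)$ give spectrally stable solitons. The bulk pattern $(\dots,-1,0,0,1,\dots)$ gives exactly one exponentially growing mode.*

*Proof.* By uniqueness, the two bulk solutions are even and odd, respectively. With the holes at sites 0 and 1,

$$(\Omega-\phi_1^2\pm K)\phi_1=-C\phi_2 ,$$

so each hole has the sign opposite to its outer neighbor. There are two nodes in the even case and three in the odd case.

At the edge,

$$(\Omega-\phi_1^2)\phi_1=-K\phi_2,\qquad \Big(\Omega-\phi_2^2-\frac{K^2}{\Omega-\phi_1^2}\Big)\phi_2=-C\phi_3 ,$$

which gives two nodes. Each pattern has two holes, so Theorem 2 applies. ∎

For the parameters of Ref. [1], $\omega_0=1$ and $S=0.4$, the condition reads $\omega\ge4.2$.

## V. Dark edge solitons in the nontrivial and trivial lattices

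### A. Existence and nonlinear stability

An open edge corresponds to Lemma 1 with $\beta=C$ and $J_1=K$.

**Theorem 3.** *For all $K,C>0$ and all $\omega>\omega_0-K-C$, Eq. (1) has exactly one bounded positive stationary solution $\phi$ on the half-line. It is spectrally stable. Every initial state of finite energy generates a global solution, and $\mathcal R(u(t))=\mathcal R(u(0))$. In particular, for all $t$ and $n$,*

$$\sum_j\big(|u_j(t)|^2-\phi_j^2\big)^2\le2\mathcal R(u(0)),\qquad \left|\frac{u_n(t)}{\phi_n}-\frac{u_1(t)}{\phi_1}\right|^2\le\frac{(n-1)\,\mathcal R(u(0))}{m\phi_1^2}.$$

Since $\mathcal R$ vanishes only on $e^{i\theta}\phi$, this is orbital stability. The intensity and the relative phases are controlled for all time, and the perturbation need not be small.

*Proof.* Existence and uniqueness follow from Lemma 1. Spectral stability follows from $L_-\ge0$ and $L_+\ge2\phi_1^2$.

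If $u(0)$ has finite energy, the right side of Eq. (1) maps $u(0)+\ell^2$ into $\ell^2$ and is locally Lipschitz. There is thus a unique local solution, and it conserves $\mathcal E$. The energy bounds $\|u\|_\infty$ and the $\ell^2$ norm of the right side, so the solution is global.

By Lemma 1, $\mathcal R$ is conserved. The two estimates follow from the two nonnegative sums in Eq. (4), using the Cauchy-Schwarz inequality for the second estimate. ∎

### B. Depth of the intensity dip

The depth of the dip distinguishes the two phases. The equation at the end site is

$$\phi_1(S-\mu+\phi_1^2)=K\phi_2 .$$

Let $y=\phi_1/\sqrt\mu<1$. For $\mu\le S$, the left side is at least $S\sqrt\mu\,y^3$, and the right side is less than $K\sqrt\mu$. Hence $y^3<K/S$ whenever $\omega\le\omega_0$. At $\omega=\omega_0$, the inequality $\phi_2>\phi_1$ also gives $\phi_1^2>K$. At the center of the gap, therefore,

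$$\frac K{K+C}<\frac{\phi_1^2}\mu<\Big(\frac K{K+C}\Big)^{2/3}.$$

The end site becomes completely dark deep in the nontrivial phase, whereas the dip disappears deep in the trivial phase. For the nontrivial lattice of Ref. [1], the end site carries between 25% and 40% of the background intensity.

## VI. Discussion

Theorem 1 agrees with the instability that Ref. [1] found for this branch at $K/C=1/3$ and $3$. It lowers the ratio at which stability has been exhibited from 399 to 5.5, which is within 10% of optimal for this family. The Corollary shows that the instability reported for two other families ends at high frequency. The soliton of Theorem 3 may be the edge family that Sec. V of Ref. [1] mentions and sets aside without a stability analysis.

On the uniform lattice, Johansson and Kivshar [8] found that a dark soliton loses stability when an internal mode meets the continuous spectrum. Lustri, Kevrekidis, and Pelinovsky [9] obtained the eigenvalue asymptotics near the continuum limit. The same collision underlies Theorem 1, where the negative mode is protected in the gap between the two excitation bands.

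Susanto and Johansson [10] studied solitons with several holes. The count of nodes minus holes is due to Pelinovsky and Kevrekidis [11], who proved it for the uniform lattice at sufficiently small coupling. Theorem 2 extends it to alternating couplings and edges, with an explicit threshold that is uniform in $K/C$.

Stability intervals for alternating couplings with a saturable nonlinearity were computed in Ref. [12]. Stable surface kinks were found numerically in a continuous model in Ref. [13].

The energy splitting used here is that of Lassoued and Mironescu [4]. Lemma 2 is a one-dimensional instance of the Pontryagin-space count of Ref. [6]. Comparison arguments against embedded eigenvalues appear, for a different equation, in Ref. [14].

The results have three limitations. The stability in Theorems 1 and 2 is spectral only. Theorem 1 leaves open the ratios between 5 and 5.5, and whether its exceptional set is empty. Finally, we treat infinite and semi-infinite chains, whose spectra can differ from those of the finite chains with modified boundaries used in Ref. [1].

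## VII. Conclusion

Stable dark solitons exist in nonlinear SSH lattices at every coupling ratio. An ordinary open edge supports a nonlinearly stable one at every admissible frequency, and at mid-gap its dip is deepest in the nontrivial phase. In the bulk, spectrally stable solitons exist for all couplings above an explicit frequency. The infimum of the ratios $K/C$ at which the fundamental cell-centered soliton has a stability window lies between 5 and 5.5.
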